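\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\usepackage[margin=1.2in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\mathfrak g}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\RCD}{\mathrm{RCD}}
\DeclareMathOperator{\lip}{lip}

\begin{document}

\title[The BBM formula for arbitrary measures]{The Bourgain--Brezis--Mironescu formula\\ for arbitrary measures in metric spaces}
\author{Claude}
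\date{Autonomous unpublished manuscript}

\begin{abstract}
We study nonlocal functionals with normalized Gaussian mollifiers in a compact doubling
metric space carrying an arbitrary finite measure. The measure need not be doubling and no
Poincar\'e inequality is assumed. For $1<p<\infty$ we show that the fractional functionals
Mosco converge to the Sobolev energy multiplied by the $p$th absolute moment of the standard
Gaussian, provided that the metric obeys the law of cosines along curves. This covers every
measure on a compact doubling subset of a Euclidean, $\RCD(K,N)$ or $\CAT(\kappa)$ space.
We also recover the total variation. Conversely, already in the plane, the Gaussian is the
only decreasing radial profile for which a $\Gamma$-limit exists for all doubling measures.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be a smooth bounded domain and let $\rho_i$ be radial probability
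densities concentrating at the origin. The formula of Bourgain, Brezis, and Mironescu
\cite{BBM} says that for $1<p<\infty$,
\begin{equation}\label{eq:BBM}
\lim_{i\to\infty}\int_\Omega\int_\Omega\frac{|f(x)-f(y)|^p}{|x-y|^p}\rho_i(x-y)\,dx\,dy
=K_{p,n}\int_\Omega|\nabla f|^p\,dx .
\end{equation}
D\'avila \cite{Dav} proved the version for BV functions, and Ponce \cite{Pon} showed that the
limit is also a $\Gamma$-limit. Convex variants of the left-hand side were studied by
Leoni--Spector \cite{LS} and Brezis--Nguyen \cite{BN}.

Brezis \cite[Remark 6]{Bre} asked how \eqref{eq:BBM} is related to the Sobolev spaces of a metric
measure space $(X,d,\mu)$. There the right-hand side is replaced by
\[
E_p(f):=\int_X g_f^p\,d\mu\quad(1<p<\infty),\qquad E_1(f):=\Vert Df\Vert(X),
\]
where $g_f$ is the minimal $p$-weak upper gradient. When $\mu$ is doubling and supports a
Poincar\'e inequality, the nonlocal functionals are asymptotically comparable to $E_p$; see
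Di Marino--Squassina \cite{DS} and Lahti--Pinamonti--Zhou \cite{LPZ1,LPZ2}. Exact formulas
have been obtained when the metric and the measure both have a rigid infinitesimal structure,
such as Euclidean or Carnot tangents or rectifiability; see \cite{Gor,HP,Ole,STZ}.
Lahti--Pinamonti--Zhou \cite{LPZ2} show that the constants in the two bounds can differ
even on a weighted interval, and they propose studying $\Gamma$-convergence instead.
In Poincar\'e spaces, $\Gamma$-limits along subsequences were constructed by Alonso
Ruiz--Baudoin \cite{AB}. For unions of manifolds of different dimensions, $\Gamma$-limits were
computed by Bungert--Slep\v cev \cite{BS}.

In this paper we show that an exact formula requires no assumption on the measure, if the
mollifier is Gaussian. For $r>0$ let
\[
V_r(y):=\int_Xe^{-d(x,y)^2/(2r^2)}\,d\mu(x),\qquad
k_r(x,y):=\frac{e^{-d(x,y)^2/(2r^2)}}{V_r(y)} .
\]
For $1\le p,q<\infty$ and $0<s<1$ we consider
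\begin{align*}
\Phi_{p,q,r}(f)&:=\int_X\left[\int_X\frac{|f(x)-f(y)|^{pq}}{r^{pq}}\,k_r(x,y)\,d\mu(x)\right]^{1/q}d\mu(y),
\qquad I_{p,r}:=\Phi_{p,1,r},\\
F_{p,q,s}(f)&:=p(1-s)\int_0^1\Phi_{p,q,r}(f)\,r^{p(1-s)-1}\,dr .
\end{align*}
Thus $I_{p,r}$ is a functional of the type \eqref{eq:BBM}, and $\Phi_{p,q,r}$ is the
Leoni--Spector functional of \cite{LPZ2} with the mollifier $(d(x,y)/r)^{pq}k_r(x,y)$. Moreover,
\[
F_{p,1,s}(f)=(1-s)\int_X\int_X|f(x)-f(y)|^p\,\mathcal K_s(x,y)\,d\mu(x)\,d\mu(y),\qquad
\mathcal K_s:=p\int_0^1k_r\,\frac{dr}{r^{1+sp}},
\]
is a Gagliardo seminorm. If $\mu$ is doubling and $X$ has diameter at most $1$, then
$\mathcal K_s(x,y)$ is comparable to the usual kernel $d(x,y)^{-sp}\mu(B(y,d(x,y)))^{-1}$.

For the exact formula we need a condition on the metric alone, which we call the
\emph{law of cosines along curves} (Definition \ref{def:cos}). By Proposition \ref{prop:spaces},
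it holds in compact subsets of $\R^n$, of Riemannian manifolds, of $\RCD(K,N)$ spaces
(in particular of finite-dimensional Alexandrov spaces), and of $\CAT(\kappa)$ spaces.
Let $\g$ be the standard Gaussian measure on $\R$, and put
\[
c_\alpha:=\left(\int_\R|z|^\alpha\,d\g(z)\right)^{1/\alpha}.
\]
In the next three theorems, $(X,d)$ is a compact doubling metric space and
$\mu$ is an \emph{arbitrary} finite Borel measure on $X$.

\begin{theorem}\label{thm:frac}
Let $1<p<\infty$ and $1\le q<\infty$. If $X$ satisfies the law of cosines along curves, then
\[
F_{p,q,s}\longrightarrow c_{pq}^p\,E_p\quad\text{as }s\nearrow1
\]
in the sense of Mosco in $L^p(\mu)$.

Without this condition, the lower and upper $\Gamma$-limits lie between $C_1E_p$ and $C_2E_p$,
where $C_1,C_2>0$ depend only on $p$, $q$, and the doubling constants of the metric.
\end{theorem}

\begin{theorem}\label{thm:single}
Suppose $X$ satisfies the law of cosines along curves. There is a countable set
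$\mathcal P$, depending on $(X,d,\mu)$ and empty if $\mu$ is doubling, such that for all
$p\in(1,\infty)\setminus\mathcal P$ and $1\le q<\infty$,
\[
\Phi_{p,q,r}\longrightarrow c_{pq}^p\,E_p\quad\text{as }r\searrow0
\]
in the sense of Mosco in $L^p(\mu)$.

If $\mu$ is doubling and supports a $(1,p)$-Poincar\'e inequality, $1<p<\infty$, then also
$\lim_{r\searrow 0}I_{p,r}(f)=c_p^pE_p(f)$ for every $f\in L^p(\mu)$.
\end{theorem}

The total variation is recovered by the functional of Brezis--Nguyen \cite{BN}, in which the
exponent decreases to $1$.

\begin{theorem}\label{thm:BV}
Suppose $X$ satisfies the law of cosines along curves. There is a positive function
$\eps_0(r)\to0$, depending on $(X,d,\mu)$, such that whenever $\eps_0(r)\le\eps(r)\to0$, the functionals
\[
\Psi_r(f):=I_{1+\eps(r),r}(f)^{1/(1+\eps(r))}
\]
$\Gamma$-converge in $L^1(\mu)$ to $\sqrt{2/\pi}\,\Vert Df\Vert(X)$ as $r\searrow0$.
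\end{theorem}

The constants involve no dimension. The measure may be singular, may have atoms, and may mix
dimensions, and its tangent measures need not be flat or unique.
The choice of mollifier is forced. We call $\eta\colon[0,\infty)\to[0,\infty)$ a \emph{profile} if it is
nonincreasing, continuous and positive at $0$, and has finite moments of all orders.
Let $I^\eta_{p,r}$ be defined like $I_{p,r}$, with $\eta(d(x,y)/r)$ in place of the Gaussian
in both $k_r$ and $V_r$.

\begin{theorem}\label{thm:only}
Let $1<p<\infty$ and let $\eta$ be a profile. The functionals $I^\eta_{p,r}$ have a
$\Gamma$-limit in $L^p(\mu)$ as $r\searrow0$, for every compact $X\subset\R^2$ and every
doubling measure $\mu$ on $X$, if and only if $\eta(t)=ce^{-\lambda t^2}$ for some $c,\lambda>0$.
\end{theorem}

\begin{remark}
The restrictions in these theorems are not artifacts of the proofs. Any given $p>1$ can be
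exceptional in Theorem \ref{thm:single} (Example \ref{ex:exceptional}). One cannot take
$\eps(r)=0$ in Theorem \ref{thm:BV}, even for a weight between $1$ and $2$ on an interval
(Example \ref{ex:one}). The $\Gamma$-limit of $I_{p,r}$ can fail to exist on a subset of the
Heisenberg group (Example \ref{ex:Heis}). We do not claim that the law of cosines is a necessary
condition, and we do not treat the nonconvex functionals of \cite{LPZ2}; for lower bounds on
those, see \cite{DHYYZ}.
\end{remark}

\begin{remark}
The functionals $F_{2,1,s}$ are Dirichlet forms and $c_2=1$. So under the law of cosines $E_2$ is
quadratic for every $\mu$, and by \cite{Mos} the nonlocal semigroups converge strongly to the heat
flow of $E_2$. That $E_2$ is quadratic was known for $\CAT(\kappa)$ spaces \cite{DGPS} and for spaces
whose tangents split along lines \cite{NPS}. Our condition is a relative of the one in
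\cite{NPS}. The two-sided bound in Theorem \ref{thm:frac} is a counterpart of a result of
Ambrosio--Colombo--Di Marino \cite{ACD} on discrete energies.
\end{remark}

The proofs rest on the following observation. The restriction of a Gaussian to any line is a
multiple of a one-dimensional Gaussian of the same variance. Near a typical point where
a gradient is nonzero, $\mu$ is essentially a superposition of almost parallel curves. Consequently,
as $y$ moves along such a curve, the probability measures $k_r(\cdot,y)\mu$ behave like translates
of $\g$, whatever $\mu$ does in the other directions. In the language of statistics this is Le Cam's
local asymptotic normality \cite{LC}, and our sharp lower bound adapts Barankin's
inequality \cite{Bar}. A chaining argument over many scales deals with the places where $\mu$ is
far from doubling.

Section \ref{sec:def} contains the definitions and the results that we quote.
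In Section \ref{sec:moll} we verify the law of cosines and prove the asymptotic normality.
The lower bounds of Theorems \ref{thm:frac}--\ref{thm:BV} are proved in Section \ref{sec:lower}
and the upper bounds in Section \ref{sec:upper}. Section \ref{sec:ex} contains the proof of
Theorem \ref{thm:only} and the examples.

\section{Notation and definitions}\label{sec:def}

A metric space is \emph{doubling} if there are constants $C_d,Q$ such that for $0<r\le R$, every
set of diameter at most $R$ can be covered by at most $C_d(R/r)^Q$ Borel sets of diameter at most $r$.
Balls $B(x,r)$ are closed. The measure $\mu$ is doubling if $\mu(B(x,2r))\le C\mu(B(x,r))$ for all
balls centered in its support. We write $p'$ for the conjugate exponent and $\Vert\cdot\Vert_p$ for the
norm of $L^p(\mu)$. Elements of $L^p(\mu)$ are represented by finite Borel functions.

For upper gradients and the Newton--Sobolev space $N^{1,p}(X)$ we refer to \cite{BB}.
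We denote by $\widehat N^{1,p}(X)$ the functions that agree a.e.\ with an element of $N^{1,p}(X)$,
and for $p>1$ we set $E_p=\infty$ outside this class. The minimal $p$-weak upper gradient is
denoted by $g_f$, or by $g_{f,p}$ if the exponent matters. The total variation $\Vert Df\Vert(X)$ is
the infimum of $\liminf_i\Vert g_{f_i,1}\Vert_1$ over $f_i\in N^{1,1}(X)$ with $f_i\to f$ in $L^1(\mu)$.
For a Lipschitz function $u$, we let $\lip_au(y)$ be the limit as $r\to0$ of the Lipschitz constant
of $u$ on $B(y,r)$. Then $g_u\le\lip_au$.

Functionals $F_i$ \emph{Mosco converge} to $F$ if $\liminf_iF_i(f_i)\ge F(f)$ whenever
$f_i\to f$ weakly, and every $f$ is the strong limit of a sequence with $\limsup_iF_i(f_i)\le F(f)$.
This implies $\Gamma$-convergence, in which strong convergence is used in both conditions.
Convergence of a family means convergence along every sequence of parameters.

A \emph{curve} $\gamma$ is nonconstant, rectifiable, parametrized by arc-length on
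$[0,\ell_\gamma]$, and extended to $\R$ by its endpoint values. Let
\[
\Sigma:=\{(\gamma,t)\colon0<t<\ell_\gamma\},\qquad e(\gamma,t):=\gamma(t).
\]
For a finite Borel measure $\pi$ on curves, let $m$ be the restriction of $\pi\otimes\mathcal L^1$
to $\Sigma$. We call $\pi$ a \emph{plan} if $e_\#m=\beta\mu$ with $\beta\in L^1(\mu)$, and a
\emph{$p$-plan} if moreover $\beta\in L^{p'}(\mu)$. A \emph{test plan} for the exponent $p$ is a probability
measure $\Pi$ on absolutely continuous maps $\zeta\colon[0,1]\to X$ such that
$\iint|\zeta'|^{p'}dt\,d\Pi<\infty$ and the law of $\zeta(t)$ is at most $C\mu$, uniformly in $t$.
By H\"older's inequality, reparametrizing its nonconstant paths by arc-length gives a $p$-plan.

We use the following results, which hold for every finite measure on a compact metric space.
\begin{itemize}
\item[(F1)] (\cite[Theorem 1.1]{EB}) If $1\le p<\infty$ and $f\in N^{1,p}(X)$, there are Lipschitz
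functions $u_j\to f$ in $L^p(\mu)$ such that both $\lip_au_j$ and $g_{u_j}$ converge to $g_f$ in $L^p(\mu)$.
\item[(F2)] (\cite[Theorem 1.1]{ES}) If $1<p<\infty$ and $f\in N^{1,p}(X)$, there is a $p$-plan
such that $f$ is absolutely continuous on $\pi$-a.e.\ curve and the following holds. If
$H\colon X\to[0,\infty]$ is Borel and $|(f\circ\gamma)'(t)|\le H(\gamma(t))$ for $m$-a.e.\ $(\gamma,t)$,
then $g_f\le H$ $\mu$-a.e.
\item[(F3)] (\cite{AGS}) Let $1<p<\infty$ and $f,g\in L^p(\mu)$, $g\ge0$. If for every test plan we have
$|f(\zeta(1))-f(\zeta(0))|\le\int_\zeta g\,ds$ for a.e.\ $\zeta$, then
$f\in\widehat N^{1,p}(X)$ and $g_f\le g$ a.e.
\item[(F4)] (Mazur's lemma and \cite[Proposition 2.3]{BB}) If $1<p<\infty$, $f_i\to f$ and $g_i\to g$
weakly in $L^p(\mu)$, and $g_i$ is a $p$-weak upper gradient of $f_i$, then
$f\in\widehat N^{1,p}(X)$ and $g_f\le g$ a.e.
\end{itemize}
Also, $g_{f,p}$ is nondecreasing in $p$ \cite[Proposition 2.44]{BB}. Finally, if $\{z_j\}$ is
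dense in $X$, then $d(x,y)=\sup_j(d(z_j,x)-d(z_j,y))$. It follows that for every curve and a.e.\ $t\in(0,\ell_\gamma)$,
\begin{equation}\label{eq:slope}
\sup_j\frac d{dt}d(z_j,\gamma(t))=1,\qquad\inf_j\frac d{dt}d(z_j,\gamma(t))=-1 .
\end{equation}

\begin{definition}\label{def:cos}
We say that $X$ satisfies the \emph{law of cosines along curves} if there is a countable family
$\mathcal A$ of Borel sets with the following property. For every curve $\gamma$, a.e.\
$t\in(0,\ell_\gamma)$, and every $\eps>0$, there are a set $A\in\mathcal A$ containing $y:=\gamma(t)$
and a function $b_0\colon A\to\R$ such that
\begin{equation}\label{eq:cos}
\big|d(x,\gamma(t+h))^2-d(x,y)^2+2hb_0(x)-h^2\big|\le\eps\big(h^2+d(x,y)^2\big)
\end{equation}
for all $x\in A$ close to $y$ and all $h$ close to $0$.
\end{definition}

In $\R^n$ one takes $A=X$ and $b_0(x)=\langle x-y,\gamma'(t)\rangle$. The condition passes to
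closed subsets. It also passes to the $\ell^2$-product of $X$ with any space that contains no curves.

The functionals $\Phi_{p,q,r}$, $F_{p,q,s}$ and $E_p$ depend only on the support of $\mu$,
and they scale linearly with $\mu$. So we lose no generality in the following convention.
\medskip

\emph{In Sections \ref{sec:moll}--\ref{sec:upper}, $X$ is compact and doubling, and $\mu$ is a Borel
probability measure with support $X$.}
\medskip

In particular, $E_p^{1/p}$ and $I_{p,r}^{1/p}$ are nondecreasing in $p$. We write
\[
\nu_y^r:=k_r(\cdot,y)\mu,\qquad D:=\frac{d(x,y)}r,\qquad\alpha:=pq,\qquad
G_rf(y):=\frac1r\Vert f-f(y)\Vert_{L^\alpha(\nu^r_y)},
\]
so that $\Phi_{p,q,r}(f)=\Vert G_rf\Vert_p^p$.

\section{Mollifiers and the law of cosines}\label{sec:moll}

\subsection{Spaces satisfying the law of cosines}

\begin{proposition}\label{prop:spaces}
Let $X$ be a compact subset of a space $Y$ that is either $\RCD(K,N)$ with $N<\infty$, or
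locally $\CAT(\kappa)$. Then $X$ satisfies the law of cosines along curves.
\end{proposition}

\begin{proof}
By \cite{Kir}, for a.e.\ $t$ we have $d(\gamma(t+h),\gamma(t+h'))=|h-h'|+o(|h|+|h'|)$. Fix such a $t$
and let $y=\gamma(t)$. Let $b_0(y)=0$, and for $x\ne y$ choose $b_0(x)$ so that the left-hand side of
\eqref{eq:cos} vanishes at $h=d(x,y)$. Then $|b_0(x)|\le d(x,y)$.

Suppose that \eqref{eq:cos} fails for a fixed $\eps$ along sequences $x_k\to y$ and $h_k\to0$, and let
$r_k=d(x_k,y)$. By the triangle inequality and the choice of $t$, the ratio $|h_k|/r_k$ stays away
from $0$ and $\infty$. In an ultralimit of $(Y,d/r_k,y)$, the curve $\gamma$ gives a geodesic line $\ell$, and
the points $x_k$ give a point $x$ with $d(x,\ell(0))=1$. We reach a contradiction once we know that
\begin{equation}\label{eq:affine}
\sigma\mapsto d(x,\ell(\sigma))^2-\sigma^2\quad\text{is affine.}
\end{equation}
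If $Y$ is $\RCD(K,N)$, the ultralimit is an $\RCD(0,N)$ space, and \eqref{eq:affine} follows from the
splitting theorem \cite{Gig}. In this case $\mathcal A=\{X\}$ works.

Let $Y$ be locally $\CAT(\kappa)$. The condition is local, so we may assume that $Y$ is a $\CAT(\kappa)$
ball so small that its distance functions are convex. For $z,z'$ in a countable dense subset of $X$ and
$k,l\in\N$, let $A(z,z',k,l)$ be the set of points $\zeta(0)$, where $\zeta\colon[-1/l,1/l]\to X$ is $1$-Lipschitz and
\[
|d(z,\zeta(h))-d(z,\zeta(0))-h|\le|h|/k,\qquad|d(z',\zeta(h))-d(z',\zeta(0))+h|\le|h|/k
\]
for all $h$. These sets are closed by the Arzel\`a--Ascoli theorem, and they form $\mathcal A$.
By \eqref{eq:slope}, for a.e.\ $t$ and every $k$, the map $\zeta=\gamma(t+\cdot)$ shows that $y$ belongs to some
$A_k=A(z_k,z_k',k,l_k)$. If \eqref{eq:cos} fails for every $A_k$, we can take $x_k\in A_k$ above, with
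$r_k\le1/(kl_k)$.

The ultralimit is now $\CAT(0)$. The functions $(d(z_k,\cdot)-d(z_k,y))/r_k$, and their analogues for $z_k'$,
give convex $1$-Lipschitz functions $u$ and $u'$ on it. The maps $\zeta$ through $x_k$ give a line $\ell'$ with
$\ell'(0)=x$, and both $u$ and $-u'$ have slope $1$ on $\ell$ and on $\ell'$. For $\sigma\ge1$, let $w$ be the midpoint
of $\ell(\sigma)$ and $\ell'(\sigma)$. Then $u'(w)\le u'(\ell(0))-\sigma+\frac12$, and so the $\CAT(0)$ inequality gives
\[
(\sigma-\tfrac12)^2\le d(\ell(0),w)^2\le\tfrac12\sigma^2+\tfrac12(\sigma+1)^2-\tfrac14d(\ell(\sigma),\ell'(\sigma))^2 .
\]
Thus $d(\ell(\sigma),\ell'(\sigma))^2\le8|\sigma|+1$. Using $u$, we get the same bound for $\sigma\le-1$.
The function $d(\ell(\sigma),\ell'(\sigma))$ is convex, so it is constant. Now \eqref{eq:affine} follows from the flat strip
theorem \cite[Theorem II.2.13]{BH}.
\end{proof}

\subsection{Estimates for the mollifiers}

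For $a\ge0$ let $A_{a,r}(y):=\int e^{aD}\,d\nu_y^r\ge1$. By Jensen's inequality, $A_{a,r}^j\le A_{ja,r}$ for
$j\ge1$. Part (1) below is a Gaussian version of the $L^1$ bound for averaging operators in \cite{Ald}.

\begin{lemma}\label{lem:kernel}
There are constants $C_a$, depending only on $a$, $C_d$ and $Q$, such that:
\begin{enumerate}
\item $\int e^{aD}k_r(x,y)\,d\mu(y)\le C_a$ for all $x\in X$ and $r>0$. In particular, $A_{a,r}$ is
bounded in $L^j(\mu)$ uniformly in $r$, for every $j<\infty$.
\item If $\phi$ is a bounded Borel function, then
\[
\lim_{r\to0}\iint|\phi(x)-\phi(y)|e^{aD}k_r(x,y)\,d\mu(x)\,d\mu(y)=0.
\]
If also $\phi\ge0$, then $\limsup_{r\to0}\int\phi A_{a,r}\,d\mu\le C_a\int\phi\,d\mu$.
\item If $\mu$ is doubling, then $A_{a,r}(y)$ is bounded uniformly in $r$ and $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $S$ has diameter at most $r$, then $V_r\ge e^{-1/2}\mu(S)$ on $S$, and so $\int_SV_r^{-1}\,d\mu\le e^{1/2}$.
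The set $\{y\colon j-1\le D<j\}$ is covered by $C_d(2j)^Q$ such sets. Summing over $j$ gives (1).

By (1), the double integral in (2) is at most $C\Vert\phi\Vert_2$. It is $O(r)$ if $\phi$ is Lipschitz, and Lipschitz functions are
dense in $L^2(\mu)$. For the second claim, replace $\phi(y)$ by $\phi(x)$ and use (1).

Part (3) follows from $V_r(y)\ge e^{-1/2}\mu(B(y,r))$ and the polynomial growth in $j$ of
$\mu(B(y,jr))/\mu(B(y,r))$.
\end{proof}

\subsection{Asymptotic normality along curves}

In this subsection $X$ satisfies the law of cosines along curves, and $\pi$ is a plan.
For $(\gamma,t)\in\Sigma$, $y=\gamma(t)$, $x\in X$ and $\sigma\in\R$, define
\[
S_\sigma:=\frac{d(x,y)^2-d(x,\gamma(t+\sigma r))^2}{2r^2},\qquad b:=S_1+\frac12,\qquad
Z_\sigma:=\int e^{S_\sigma}\,d\nu_y^r=\frac{V_r(\gamma(t+\sigma r))}{V_r(y)} .
\]
Then $|S_\sigma|\le|\sigma|D+\sigma^2/2$, $|b|\le D+1$, and
\begin{equation}\label{eq:ratio}
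\frac{d\nu^r_{\gamma(t+\sigma r)}}{d\nu_y^r}=\frac{e^{S_\sigma}}{Z_\sigma}.
\end{equation}
A Borel set $W\subset\Sigma$ is \emph{admissible} if $e_\#(m|_W)=\theta\mu$ with $\theta$ bounded.
The admissible sets $\{\beta\circ e\le j\}$ exhaust $\Sigma$. For admissible $W$, consider on $W\times X$ the measures
\[
dP_r:=\big(k_r(x,y)+k_r(y,x)\big)\,d\mu(x)\,dm(\gamma,t).
\]
By Lemma \ref{lem:kernel}, their marginals on $W$ are at most $Cm$, and
\begin{equation}\label{eq:Pmoment}
\limsup_{r\to0}\int e^{aD}\,dP_r\le2C_a\,m(W)\quad\text{for all }a\ge0.
\end{equation}
We write $o_P(1)$ for a function $\xi_r$ such that $P_r(|\xi_r|>\delta)\to0$ for every $\delta>0$. If in addition
$|\xi_r|\le Ce^{aD}$, then \eqref{eq:Pmoment} gives $\int|\xi_r|^j\,dP_r\to0$ for all $1\le j<\infty$.

\begin{lemma}\label{lem:cos}
Let $W$ be admissible. Then:
\begin{enumerate}
\item $S_\sigma=\sigma b-\sigma^2/2+o_P(1)$ for every $\sigma\in\R$.
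\item Let $u$ be Lipschitz, and put $U:=(u(x)-u(y))/r$, $v:=(u\circ\gamma)'(t)$, $L:=\lip_au(y)$. Then
\[
|U-vb|\le\sqrt{L^2-v^2}\,D+o_P(1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply Lemma \ref{lem:kernel}(2) to the characteristic functions of the sets in $\mathcal A$. Every sequence
$r\to0$ has a subsequence along which, for $\mu$-a.e.\ $y$ and every $A\in\mathcal A$ containing $y$,
\[
\int_{X\setminus A}\big(k_r(x,y)+k_r(y,x)\big)\,d\mu(x)\to0 .
\]
Fix $R,\delta>0$. For $m$-a.e.\ $(\gamma,t)$, use \eqref{eq:cos} with $h=\sigma r$ and $h=r$, and with $\eps$ small
in terms of $\sigma,R,\delta$. We find $A\ni y$ such that $|S_\sigma-\sigma b+\sigma^2/2|\le\delta$ whenever $x\in A$, $D\le R$
and $r$ is small. By dominated convergence,
\[
P_r(D\le R,\ |S_\sigma-\sigma b+\sigma^2/2|>\delta)\to0
\]
along the subsequence. By \eqref{eq:Pmoment}, $P_r(D>R)$ is small for large $R$. This proves (1).

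(2) For $m$-a.e.\ $(\gamma,t)$ we have $|v|\le L$ and, uniformly on $\{D\le R\}$,
\[
|U-v\sigma|=\frac{|u(x)-u(\gamma(t+\sigma r))|}r+o(1)\le L\sqrt{D^2-2S_\sigma}+o(1).
\]
The images of $P_r$ under $(v,L,U,b,D)$ are tight. By (1), each of their weak limits is concentrated on the closed set where
$|v|\le L$, $D\ge0$, and
\[
(U-v\sigma)^2\le L^2(D^2-2\sigma b+\sigma^2)\quad\text{for all rational }\sigma .
\]
On this set, if $L=0$ then $U=v=0$. If $L>0$, the discriminant in $\sigma$ gives
$(L^2b-vU)^2\le(L^2-v^2)(L^2D^2-U^2)$, which is equivalent to $(U-vb)^2\le(L^2-v^2)(D^2-b^2)$.
In both cases $|U-vb|\le\sqrt{L^2-v^2}\,D$, and (2) follows.
\end{proof}

\begin{proposition}\label{prop:normal}
As $r\to0$, we have $Z_\sigma\to1$ in $m$-measure for every $\sigma\in\R$, and
\[
\int\psi(b)\,d\nu_y^r\to\int_\R\psi\,d\g\quad\text{in $m$-measure}
\]
for every continuous $\psi$ of at most exponential growth.
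\end{proposition}

\begin{proof}
Fix $\sigma$ and $0<\eps<1$. Below, $C$ depends only on $\sigma$, $C_d$ and $Q$. By \eqref{eq:slope}, we can partition
$\Sigma$, up to a null set, into countably many admissible sets $W$, on each of which $(u\circ\gamma)'(t)\ge1-\eps^2$
for one $1$-Lipschitz function $u$. Fix such $W$ and $u$, with $e_\#(m|_W)=\theta\mu$.
Lemma \ref{lem:cos} gives $|U-b|\le3\eps(D+1)+o_P(1)$. Hence, by the same lemma and \eqref{eq:Pmoment},
\begin{equation}\label{eq:expo}
\limsup_{r\to0}\int\big|e^{S_{\pm\sigma}}-e^{\pm\sigma U-\sigma^2/2}\big|\,dP_r\le C\eps\,m(W).
\end{equation}
Put $Y_r(y):=\int e^{\sigma(u(x)-u(y))/r-\sigma^2/2}\,d\nu_y^r(x)$. Using the first summand of $P_r$ in \eqref{eq:expo}, we get
\begin{equation}\label{eq:ZY}
\limsup_{r\to0}\int_W|Z_\sigma-Y_r(\gamma(t))|\,dm\le C\eps\,m(W).
\end{equation}

Next we compare $Y_r$ with $1$ by sliding $W$ along its curves. For functions of $z\in X$, write $\approx$ if the upper limit
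of their distance in $L^1(\mu)$ is at most $C\eps\,m(W)$. Then
\begin{align*}
\theta(z)&\approx\int_Wk_r(\gamma(t),z)\,dm
\approx\int_Wk_r(\gamma(t-\sigma r),z)\,dm\\
&\approx\int_We^{\sigma(u(\gamma(t))-u(z))/r-\sigma^2/2}\,k_r(\gamma(t),z)\,dm
\approx\theta(z)Y_r(z).
\end{align*}
The first and last steps follow from Lemma \ref{lem:kernel}(2). In the second step, Lemma \ref{lem:kernel}(1) bounds the error
by $C$ times the $\pi\otimes\mathcal L^1$-measure of the symmetric difference of $W$ and its translate by $-\sigma r$ in $t$.
This tends to zero. For the third step, note that $k_r(\gamma(t-\sigma r),z)=e^{S_{-\sigma}}k_r(\gamma(t),z)$, where $S_{-\sigma}$
is evaluated at $x=z$, and use the second summand of $P_r$ in \eqref{eq:expo}.

Together with \eqref{eq:ZY}, this gives $\limsup_{r\to0}\int_W|Z_\sigma-1|\,dm\le C\eps\,m(W)$. Summing over the partition,
\[
\limsup_{r\to0}\int_\Sigma\min\{1,|Z_\sigma-1|\}\,dm\le C\eps\,m(\Sigma).
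\]
Since $\eps$ is arbitrary, $Z_\sigma\to1$ in measure.

By Lemma \ref{lem:cos}(1), it follows that $\int e^{\sigma b}\,d\nu_y^r\to e^{\sigma^2/2}$ in $m$-measure. Every sequence $r\to0$
has a subsequence along which this holds $m$-a.e.\ for all rational $\sigma$. Convergence of the moment generating functions
implies the second claim.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Let $1<p<\infty$. Given functions $f_i\in L^p(\mu)$, we set $h_{i,r}(y):=\int f_i\,d\nu^r_y$ and $G_{i,r}:=G_rf_i$. Then
\begin{equation}\label{eq:hf}
|h_{i,r}-f_i|\le rG_{i,r}.
\end{equation}
For $(\gamma,t)\in\Sigma$ we also set
\[
\Delta_i^\sigma(\gamma,t,r):=\frac{h_{i,r}(\gamma(t+\sigma r))-h_{i,r}(\gamma(t))}r
\]
if $0<t+\sigma r<\ell_\gamma$, and $\Delta_i^\sigma:=0$ otherwise.

Let $\lambda_i$ be measures on $(0,1]$ of mass at most $1$. We call functions $\xi_i$ \emph{equi-integrable} for
$m\otimes\lambda_i$ if $\int_{B_i}|\xi_i|\,d(m\otimes\lambda_i)\to0$ whenever $(m\otimes\lambda_i)(B_i)\to0$.
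If $\pi$ is a $p$-plan and $H_i$ is bounded in $L^p(\mu\otimes\lambda_i)$, then the functions $H_i(\gamma(t),r)$ are equi-integrable.
Indeed, by H\"older's inequality $\int_{\{|H_i|>M\}}|H_i|\beta\,d\mu\,d\lambda_i\to0$ as $M\to\infty$, uniformly in $i$.

The sharp constant comes from the following lemma.

\begin{lemma}\label{lem:sharp}
Suppose $X$ satisfies the law of cosines along curves. Let $\lambda_i$ be concentrated on $(0,r_i]$, where $r_i\to0$, with masses
converging to $w>0$. Suppose that $f_i\to f$ and $\overline G_i\to G$ weakly in $L^p(\mu)$, where
$\overline G_i\ge(\int G_{i,r}^p\,d\lambda_i(r))^{1/p}$. Let $\pi$ be a $p$-plan such that for every $\sigma$, the functions
$\Delta_i^\sigma$ are equi-integrable for $m\otimes\lambda_i$. Then for $\pi$-a.e.\ $\gamma$,
\[
|(f\circ\gamma)'|\le\frac{G\circ\gamma}{wc_\alpha}\quad\text{on $(0,\ell_\gamma)$ in the sense of distributions.}
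\]
\end{lemma}

\begin{proof}
The functions $\psi_\sigma(z):=e^{\sigma z-\sigma^2/2}-1$ span a dense subspace of the functions of mean zero in $L^{\alpha'}(\g)$.
Indeed, by uniqueness for the Laplace transform, an element of $L^\alpha(\g)$ that annihilates them is constant.
Also $\int z\psi_\sigma\,d\g=\sigma$. The function $\psi^*(z):=c_\alpha^{-\alpha}|z|^{\alpha-2}z$ has mean zero, $\int z\psi^*\,d\g=1$, and
$\Vert\psi^*\Vert_{L^{\alpha'}(\g)}=1/c_\alpha$. So given $\delta>0$, there is a finite sum $\psi=\sum_ja_j\psi_{\sigma_j}$ with
\[
\sum_ja_j\sigma_j=1,\qquad\Vert\psi\Vert_{L^{\alpha'}(\g)}<1/c_\alpha+\delta .
\]
Let $y=\gamma(t)$ and suppose that $t+\sigma_jr\in(0,\ell_\gamma)$ for all $j$. By \eqref{eq:ratio} and H\"older's inequality,
\[
\Big|\sum_ja_j\Delta_i^{\sigma_j}\Big|
=\left|\int\frac{f_i(x)-f_i(y)}r\sum_ja_j\Big(\frac{e^{S_{\sigma_j}}}{Z_{\sigma_j}}-1\Big)d\nu_y^r(x)\right|
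\le G_{i,r}(y)\,N_r(\gamma,t),
\]
where $N_r$ is the $L^{\alpha'}(\nu_y^r)$-norm of the sum inside the integral. By Lemma \ref{lem:cos}(1) and
Proposition \ref{prop:normal}, $N_r\to\Vert\psi\Vert_{L^{\alpha'}(\g)}$ in $m$-measure. Hence the set $\{N_r>1/c_\alpha+\delta\}$ has
$m\otimes\lambda_i$-measure tending to zero.

Let $\ell_0>0$, $\phi\in C_c^\infty(0,\ell_0)$, and let $B$ be a Borel set of curves of length at least $\ell_0$.
By equi-integrability and the inequality $\int G_{i,r}\,d\lambda_i\le\overline G_i$,
\[
\limsup_{i\to\infty}\left|\int\!\!\int_B\!\int\phi(t)\sum_ja_j\Delta_i^{\sigma_j}\,dt\,d\pi\,d\lambda_i\right|
\le\Big(\frac1{c_\alpha}+\delta\Big)\int_B\int|\phi(t)|G(\gamma(t))\,dt\,d\pi .
\]
For large $i$, the triple integral equals
\[
\int\!\!\int_B\!\int h_{i,r}(\gamma(t))\sum_ja_j\frac{\phi(t-\sigma_jr)-\phi(t)}r\,dt\,d\pi\,d\lambda_i .
\]
The sum converges uniformly to $-\phi'(t)$. By \eqref{eq:hf} and since $\beta\in L^{p'}(\mu)$, the integral converges to
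$-w\int_B\int f(\gamma(t))\phi'(t)\,dt\,d\pi$. Let $\delta\to0$. Since $B$ is arbitrary,
\[
w\left|\int f(\gamma(t))\phi'(t)\,dt\right|\le\frac1{c_\alpha}\int|\phi(t)|G(\gamma(t))\,dt
\]
for $\pi$-a.e.\ $\gamma$ of length at least $\ell_0$. We conclude by letting $\ell_0$ and $\phi$ run through countable dense sets.
\end{proof}

\subsection{Lower bound of Theorem \ref{thm:frac}}

At a given scale, $\mu$ may be very far from doubling at some points of a curve. The next two lemmas show that every point of a
typical curve nevertheless has many good scales, and that this suffices. They do not use the law of cosines.
Let $Q_1:=Q+2p$, and for $k\in\N$ let
\[
\mathcal T_k:=\{\gamma\colon V_\rho(\gamma(t))\ge\rho^{Q_1}\text{ for all }t\text{ and all }0<\rho\le1/k\}.
\]

\begin{lemma}\label{lem:thick}
Every $p$-plan is concentrated on $\bigcup_k\mathcal T_k$.
\end{lemma}

\begin{proof}
Let $X_j:=\{z\colon\mu(B(z,2^{-j}))\le e^22^{(1-j)Q_1}\}$. Covering $X$ by sets of diameter at most $2^{-j}$, we get
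$\mu(X_j)\le C2^{j(Q-Q_1)}=C2^{-2pj}$. Hence the curves that spend time at least $2^{-j}$ in $X_j$ have $\pi$-measure at most
$2^j\Vert\beta\Vert_{p'}\mu(X_j)^{1/p}\le C2^{-j}$. By the Borel--Cantelli lemma, a.e.\ curve does so for only finitely many $j$.

If $V_\rho(y)<\rho^{Q_1}$ and $2^{-j}<\rho\le2^{1-j}$, then $\mu(B(y,2^{1-j}))\le e^2V_\rho(y)$, and so $B(y,2^{-j})\subset X_j$.
Thus a curve outside $\bigcup_k\mathcal T_k$ spends time at least $2^{-j}$ in $X_j$ for infinitely many $j$.
\end{proof}

\begin{lemma}\label{lem:chain}
Let $f\in L^p(\mu)$, $\gamma\in\mathcal T_k$, and $J\in\N$ with $2^J\ge k$. Put
\[
H(y):=\frac1J\int_{2^{-3J}}^{2^{-J}}G_\rho f(y)\,\frac{d\rho}\rho .
\]
Then for all $0\le t_1<t_2\le\ell_\gamma$,
\[
|f(\gamma(t_2))-f(\gamma(t_1))|\le C\int_{t_1}^{t_2}H(\gamma(t))\,dt+C2^{-J}\big(H(\gamma(t_1))+H(\gamma(t_2))\big),
\]
where $C$ depends only on $Q_1$.
\end{lemma}

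\begin{proof}
Fix $\tau\in[1,2]$ and let $\rho_j:=\tau2^{-j}$ for the $2J$ levels $j=J+1,\dots,3J$. Call the level $j$ \emph{good} at $y$ if
\[
V_{\sqrt2\rho_j}(y)\le2^{4Q_1}V_{\rho_j/\sqrt2}(y).
\]
The ratios $V_{\sqrt2\rho_j}(y)/V_{\rho_j/\sqrt2}(y)$ are at least $1$, and their product telescopes. For $y$ on $\gamma$, the product
is at most $2^{4JQ_1}$. So at least $J$ levels are good at every point of $\gamma$.

Suppose that $j$ is good at $y$, write $\rho=\rho_j$, and let $y'\in B(y,\rho)$. We have
\[
\tfrac12d(x,y)^2-\rho^2\le d(x,y')^2\le2d(x,y)^2+2\rho^2,
\]
and therefore $\nu^\rho_{y'}\ge e^{-3/2}2^{-4Q_1}\nu_y^{\rho/\sqrt2}$. Integrating the triangle inequality against $\nu_y^{\rho/\sqrt2}$ gives
\begin{equation}\label{eq:step}
|f(y_1)-f(y_2)|\le C\rho\,\big(G_\rho f(y_1)+G_\rho f(y_2)\big)\quad\text{for all }y_1,y_2\in B(y,\rho).
\end{equation}

Fix $\xi\in[0,\tau)$. The nested grids $\xi+\rho_j\Z$ cut $[t_1,t_2)$ into half-open intervals of level $j$; we distinguish intervals of
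different levels even if they coincide as sets. Call an interval of level $j$ good if $j$ is good at $\gamma(t)$ for some $t$ in it.
Every $t\in[t_1,t_2)$ lies in at least $J$ good intervals. Hence, for each $l=0,\dots,J-1$, the good intervals having exactly $l$ good
ancestors form a partition of $[t_1,t_2)$. Apply \eqref{eq:step} to the endpoints of the intervals in these $J$ partitions and add up:
\begin{align*}
&J|f(\gamma(t_2))-f(\gamma(t_1))|\\
&\qquad\le C\sum_{j=J+1}^{3J}\rho_j\Big(G_{\rho_j}f(\gamma(t_1))+G_{\rho_j}f(\gamma(t_2))
+\sum_{t\in(\xi+\rho_j\Z)\cap(t_1,t_2)}G_{\rho_j}f(\gamma(t))\Big).
\end{align*}
Averaging over $\xi$ turns $\rho_j$ times the inner sum into $\int_{t_1}^{t_2}G_{\rho_j}f(\gamma(t))\,dt$. Integrating with respect to
$d\tau/\tau$ over $[1,2]$ completes the proof.
\end{proof}

\begin{proof}[Proof of the lower bound of Theorem \ref{thm:frac}]
Let $s_i\to1$ and let $f_i\to f$ weakly in $L^p(\mu)$. Put $\eps_i:=p(1-s_i)$, which we may assume to be less than $1$, and
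\[
\overline G_i:=\left(\eps_i\int_0^1G_{i,r}^p\,r^{\eps_i-1}\,dr\right)^{1/p},\qquad\text{so that }
F_{p,q,s_i}(f_i)=\Vert\overline G_i\Vert_p^p .
\]
Passing to a subsequence, we may assume that these numbers converge to a finite limit and that $\overline G_i\to G$ weakly in $L^p(\mu)$.
The limit is then at least $\Vert G\Vert_p^p$.

Fix $l\in\N$ and let $J_i:=\lceil l/\eps_i\rceil$. Then $1/J_i\le\eps_i$, and $\rho^{\eps_i}\ge8^{-l-1}$ for $\rho\ge2^{-3J_i}$.
So the function $H$ of Lemma \ref{lem:chain}, formed with $f_i$ and $J_i$, is at most $8^{l+1}\overline G_i$.
For all $\gamma\in\mathcal T_k$ and all $i$ large in terms of $k$, we obtain
\begin{equation}\label{eq:chain}
\begin{split}
|f_i(\gamma(t_2))-f_i(\gamma(t_1))|&\le C8^l\int_{t_1}^{t_2}\overline G_i(\gamma(t))\,dt\\
&\quad+C8^l2^{-J_i}\big(\overline G_i(\gamma(t_1))+\overline G_i(\gamma(t_2))\big).
\end{split}
\end{equation}

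First take $l=1$, and let $\Pi$ be a test plan. Let $B$ be a Borel set of paths whose arc-length parametrizations lie in $\mathcal T_k$.
Integrate \eqref{eq:chain} over $B$, with $t_1=0$ and $t_2=\ell_\gamma$, and let $i\to\infty$. Since the laws of the endpoints are at most
a multiple of $\mu$, weak convergence gives
\[
\left|\int_B\big(f(\zeta(1))-f(\zeta(0))\big)\,d\Pi\right|\le C\int_B\int_\zeta G\,ds\,d\Pi .
\]
By Lemma \ref{lem:thick} and (F3), we have $f\in\widehat N^{1,p}(X)$ and $g_f\le CG$. This proves the lower bound with the constant $C_1$.

Now assume the law of cosines, and let $l$ be arbitrary. Let $\lambda_i$ be the restriction of $\eps_ir^{\eps_i-1}dr$ to $[2^{-J_i},\eps_i]$.
Its mass tends to $1-2^{-l}$. Let $\pi$ be the plan given by (F2) for $f$, restricted to $\mathcal T_k$. Define
\[
H_i(\gamma,t,r):=G_{i,r}(\gamma(t))+\overline G_i(\gamma(t))
\]
for $0<t<\ell_\gamma$, and $H_i:=0$ for other $t$. These functions are equi-integrable for $m\otimes\lambda_i$.
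By \eqref{eq:hf} and \eqref{eq:chain}, for $r\ge2^{-J_i}$ and large $i$,
\[
|\Delta_i^\sigma(\gamma,t,r)|\le C8^l\left(H_i(\gamma,t,r)+H_i(\gamma,t+\sigma r,r)+\left|\int_0^\sigma H_i(\gamma,t+\xi r,r)\,d\xi\right|\right).
\]
The maps $(\gamma,t,r)\mapsto(\gamma,t+\xi r,r)$ preserve $\pi\otimes\mathcal L^1\otimes\lambda_i$, so the functions $\Delta_i^\sigma$ are
equi-integrable as well. Apply Lemma \ref{lem:sharp} for every $k$. By Lemma \ref{lem:thick} and (F2), we get $(1-2^{-l})c_\alpha g_f\le G$ a.e.
Letting $l\to\infty$ gives $c_\alpha^pE_p(f)\le\Vert G\Vert_p^p$.
\end{proof}

\subsection{Lower bound of Theorem \ref{thm:single}}

For the rest of this section we assume the law of cosines along curves.

\begin{proposition}\label{prop:single}
Let $r_i\to0$ and let $f_i\to f$ weakly in $L^p(\mu)$. Then for every $1<p_0<p$,
\[
\liminf_{i\to\infty}\Phi_{p,q,r_i}(f_i)^{1/p}\ge c_\alpha E_{p_0}(f)^{1/p_0}.
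\]
If $\mu$ is doubling, this also holds for $p_0=p$.
\end{proposition}

\begin{proof}
We may assume that $G_i:=G_{i,r_i}\to G$ weakly in $L^p(\mu)$, and that $\Vert G_i\Vert_p$ converges to the lower limit in question.
Let $h_i:=h_{i,r_i}$. By \eqref{eq:hf}, $h_i\to f$ weakly.

Fix $\sigma_0>0$, and let $d(y,y')=\sigma r$ with $\sigma\le\sigma_0$. As in \eqref{eq:ratio}, $d\nu^r_{y'}/d\nu_y^r=e^S/Z$, where
$|S|\le T:=\sigma D+\sigma^2/2$ and $Z=\int e^S\,d\nu_y^r$. By Jensen's inequality $1/Z\le\int e^T\,d\nu^r_y$. With norms taken with respect to $\nu_y^r$, we get
\[
\Vert e^S/Z-1\Vert_{L^{\alpha'}}\le2\Vert Te^T\Vert_{L^{\alpha'}}\Vert e^T\Vert_{L^1}\le C\sigma A_{a,r}(y),
\]
where $C$ and $a$ depend only on $\sigma_0$ and $\alpha$. By H\"older's inequality,
\begin{equation}\label{eq:hlip}
|h_i(y')-h_i(y)|\le C\,d(y,y')\,A_{a,r_i}(y)G_i(y)\quad\text{if }d(y,y')\le\sigma_0r_i .
\end{equation}
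By Lemma \ref{lem:kernel}, $A_{a,r_i}G_i$ is bounded in $L^{p_0}(\mu)$. Each $h_i$ is Lipschitz, and by \eqref{eq:hlip} it has the upper gradient
$CA_{a,r_i}G_i$. Hence $f\in\widehat N^{1,p_0}(X)$ by (F4).

Let $\pi$ be the $p_0$-plan given by (F2); it is also a $p$-plan. Let $\lambda_i$ be the unit mass at $r_i$. By \eqref{eq:hlip}, the functions
$\Delta_i^\sigma$ are equi-integrable. Lemma \ref{lem:sharp} and (F2) give $c_\alpha g_{f,p_0}\le G$ a.e., and the claim follows.
\end{proof}

It remains to pass from $p_0<p$ to $p$. For $1\le p<\infty$, $u\in L^1(\mu)$ and $j\in\N$, define
\[
M_p(u,j):=\inf_{f\in L^p(\mu)}\big\{E_p(f)^{1/p}+j\Vert f-u\Vert_1\big\}.
\]
This is finite, nondecreasing in $p$, and $j$-Lipschitz in $u$. The energy $E_p$ is lower semicontinuous on $L^p(\mu)$ with respect to
$L^1$-convergence. For $p=1$ this holds by definition. For $p>1$, apply (F4) first to the truncations of the sequence at a fixed height, and then to
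the truncations of its limit. Consequently,
\begin{equation}\label{eq:MY}
\sup_jM_p(f,j)=E_p(f)^{1/p}\quad\text{for all }f\in L^p(\mu).
\end{equation}
Fix a countable set $\mathcal D$ of bounded functions that is dense in $L^1(\mu)$.

\begin{proof}[Proof of the lower bound of Theorem \ref{thm:single}]
For doubling $\mu$, this is Proposition \ref{prop:single}. Otherwise, let $\mathcal P$ be the set of $p>1$ at which one of the monotone functions
$p\mapsto M_p(u,j)$, $u\in\mathcal D$, $j\in\N$, is discontinuous. This set is countable. For $p\notin\mathcal P$ and $f\in L^p(\mu)$,
\[
\sup_{1<p_0<p}E_{p_0}(f)^{1/p_0}\ge M_p(u,j)-j\Vert f-u\Vert_1\quad\text{for all }u\in\mathcal D,\ j\in\N.
\]
Let $u\to f$ and then $j\to\infty$, and use \eqref{eq:MY} and Proposition \ref{prop:single}.
\end{proof}

\subsection{Lower bound of Theorem \ref{thm:BV}}

Note that $c_1=\sqrt{2/\pi}$. For $p>1$, $u\in\mathcal D$ and $j\in\N$, we claim that
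\begin{equation}\label{eq:inf}
\liminf_{r\to0}\inf_{f\in L^1(\mu)}\big\{I_{p,r}(f)^{1/p}+c_1j\Vert f-u\Vert_1\big\}\ge c_1M_1(u,j).
\end{equation}
Indeed, by truncation we may restrict the infimum to $|f|\le\sup|u|$. Almost minimizers then have subsequences converging weakly in $L^p(\mu)$.
The claim follows from Proposition \ref{prop:single}, since $c_p\ge c_1$ and $E_{p_0}^{1/p_0}\ge E_1$.

Enumerate the pairs $(u,j)$. Choose a strictly decreasing sequence $r_l\to0$ such that, for $r\le r_l$ and $p=1+1/l$, the infimum in \eqref{eq:inf} is at least
$c_1M_1(u,j)-1/l$ for the first $l$ pairs. Set $\eps_0(r):=1/l$ for $r_{l+1}<r\le r_l$. Suppose that $\eps\ge\eps_0$ and that $f_r\to f$ in $L^1(\mu)$
along a sequence $r\to0$. Since $I_{p,r}^{1/p}$ is nondecreasing in $p$,
\[
\liminf\Psi_r(f_r)\ge c_1\big(M_1(u,j)-j\Vert f-u\Vert_1\big)\quad\text{for all }u\in\mathcal D,\ j\in\N.
\]
Letting $u\to f$ and $j\to\infty$, we get $\liminf\Psi_r(f_r)\ge c_1\Vert Df\Vert(X)$ by \eqref{eq:MY}. \qed

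\section{Upper bounds}\label{sec:upper}

A Lipschitz function may oscillate in directions that curves do not detect, and the nonlocal functionals do see this oscillation.
The next lemma controls it by the gap between $\lip_au$ and $g_u$.

\begin{lemma}\label{lem:upper}
Let $1<p<\infty$, let $u$ be Lipschitz, and let $L:=\lip_au$. Then
\[
\limsup_{r\to0}\Phi_{p,q,r}(u)^{1/p}\le C\Vert L\Vert_p .
\]
If $X$ satisfies the law of cosines along curves, then
\[
\limsup_{r\to0}\Phi_{p,q,r}(u)^{1/p}\le c_\alpha\Vert L\Vert_p+C\Big\Vert\sqrt{L^2-g_u^2}\Big\Vert_p .
\]
Here $C$ depends only on $C_d$, $Q$, and an upper bound for $\alpha$.
\end{lemma}

\begin{proof}
Let $T_r(y):=\Vert D\Vert_{L^\alpha(\nu_y^r)}$. Then $T_r^p\le A_{\alpha,r}$, and so Lemma \ref{lem:kernel}(2) gives
\begin{equation}\label{eq:T}
\limsup_{r\to0}\Vert\phi T_r\Vert_p\le C\Vert\phi\Vert_p\quad\text{for bounded Borel functions }\phi .
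\end{equation}
Also, $G_ru$ is at most a constant times $T_r$, so the functions $(G_ru)^p$ are bounded in $L^2(\mu)$.
For every $y$ and $R$, we have $|u(x)-u(y)|/r\le L(y)D+o(1)$ uniformly on $\{D\le R\}$. By Lemma \ref{lem:kernel}(1), it follows that
\begin{equation}\label{eq:crude}
(G_ru-LT_r)_+\to0\quad\text{in $\mu$-measure.}
\end{equation}
With \eqref{eq:T}, this proves the first claim.

Assume the law of cosines. Let $\pi$ be the plan given by (F2) for $u$, fix $\delta>0$, and put
\[
W:=\{(\gamma,t)\in\Sigma\colon|(u\circ\gamma)'(t)|\ge g_u(\gamma(t))-\delta\},\qquad
R_\delta:=\sqrt{L^2-(g_u-\delta)_+^2}.
\]
The density of $e_\#(m|_W)$ is positive $\mu$-a.e.\ on $\{g_u>\delta\}$. Otherwise we would contradict (F2) by taking $H=g_u-\delta$
on the part of $\{g_u>\delta\}$ where the density vanishes, and $H=\infty$ elsewhere.

By Lemma \ref{lem:cos}(2), on admissible subsets of $W$ we have $|U|\le L|b|+R_\delta D+o_P(1)$.
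By Proposition \ref{prop:normal}, $\Vert b\Vert_{L^\alpha(\nu_y^r)}\to c_\alpha$ in $m$-measure. Hence
\[
(G_ru-c_\alpha L-R_\delta T_r)_+\to0
\]
in measure with respect to $e_\#(m|_W)$, and thus in $\mu$-measure on $\{g_u>\delta\}$. On $\{g_u\le\delta\}$ we have $R_\delta=L$, and the same
follows from \eqref{eq:crude}. So the convergence holds in $L^p(\mu)$, and \eqref{eq:T} gives
\[
\limsup_{r\to0}\Vert G_ru\Vert_p\le c_\alpha\Vert L\Vert_p+C\Vert R_\delta\Vert_p .
\]
Finally let $\delta\to0$.
\end{proof}

\subsection{Upper bounds of Theorems \ref{thm:frac} and \ref{thm:single}}

Let $f\in\widehat N^{1,p}(X)$ and take $u_j$ as in (F1), with $L_j:=\lip_au_j$. Then $\Vert L_j\Vert_p^p\to E_p(f)$ and
\[
\Big\Vert\sqrt{L_j^2-g_{u_j}^2}\Big\Vert_p^2\le2\Vert L_j\Vert_p\Vert L_j-g_{u_j}\Vert_p\to0 .
\]
By Lemma \ref{lem:upper},
\begin{equation}\label{eq:recovery}
\limsup_{j\to\infty}\limsup_{r\to0}\Phi_{p,q,r}(u_j)\le c_\alpha^pE_p(f)
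\end{equation}
under the law of cosines. In general, \eqref{eq:recovery} holds with a constant $C_2$ in place of $c_\alpha^p$.
For fixed $j$, the function $r\mapsto\Phi_{p,q,r}(u_j)$ is bounded, and the probability measures $p(1-s)r^{p(1-s)-1}dr$ concentrate at $0$ as $s\nearrow1$.
So the same bounds hold for $F_{p,q,s}$. A diagonal argument gives the recovery sequences.

It remains to prove the last claim of Theorem \ref{thm:single}. Suppose that $\mu$ is doubling and supports a $(1,p)$-Poincar\'e inequality,
and hence a $(p,p)$-Poincar\'e inequality \cite[Theorem 4.21]{BB}. We use \cite[Theorem 1.1]{LPZ1}, which gives
\[
\limsup_{i\to\infty}\iint\frac{|f(x)-f(y)|^p}{d(x,y)^p}\rho_i(x,y)\,d\mu(x)\,d\mu(y)\le CE_p(f)
\]
provided that $\rho_i(x,y)\le d_{i,j}/\mu(B(y,2^{j+1}))$ for $2^j\le d(x,y)<2^{j+1}$, where $\sum_jd_{i,j}$ is bounded and
$\sum_{j\ge M}d_{i,j}\to0$ for every $M\in\Z$. By doubling, the mollifiers $D^pk_{r_i}$ have this property when $r_i\to0$.
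Thus $\mathcal N(f):=\limsup_{r\to0}I_{p,r}(f)^{1/p}$ is a continuous seminorm on $N^{1,p}(X)$, and so it is weakly lower semicontinuous.
The space $N^{1,p}(X)$ is reflexive \cite{Che}, so $u_j\to f$ weakly in it. Now \eqref{eq:recovery} gives $\mathcal N(f)^p\le c_p^pE_p(f)$.
The matching lower bound, for all $f\in L^p(\mu)$, is Proposition \ref{prop:single}. \qed

\subsection{Upper bound of Theorem \ref{thm:BV}}

Let $u$ be Lipschitz, $L=\lip_au$, and $1<p\le2$. For small $r$ we have $\Psi_r(u)\le I_{p,r}(u)^{1/p}$. Apply Lemma \ref{lem:upper}, use
$g_{u,1}\le g_{u,p}$, and let $p\searrow1$. This gives
\[
\limsup_{r\to0}\Psi_r(u)\le c_1\Vert L\Vert_1+C\Big\Vert\sqrt{L^2-g_{u,1}^2}\Big\Vert_1 .
\]
Suppose that $\Vert Df\Vert(X)<\infty$. By the definition of the total variation and (F1), there are Lipschitz functions $u_j\to f$ in $L^1(\mu)$ with
$\Vert\lip_au_j\Vert_1\to\Vert Df\Vert(X)$ and $\Vert\lip_au_j-g_{u_j,1}\Vert_1\to0$. We conclude by a diagonal argument as before. \qed

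\section{Examples}\label{sec:ex}

We first construct spaces that look like two parallel lines at some scales and like one line at others.
Let $\delta_j:=2^{-2^j}$, so that $\delta_{j+1}=\delta_j^2$. Let $\mathcal C:=\{0,1\}^\N$, with the uniform product measure $\nu$.
For $\vartheta\in\{2,4\}$, define
\[
d_{\mathcal C}(w,w'):=\Big|\sum_j(w_j-w_j')\delta_j^{\vartheta/2}\Big|^{2/\vartheta}.
\]
Sequences that first differ in the $j$th place are at distance $(1+o(1))\delta_j$. Let $X_\vartheta:=[0,1]\times\mathcal C$, with the metric
$(|x_1-y_1|^\vartheta+d_{\mathcal C}(x_2,y_2)^\vartheta)^{1/\vartheta}$ and the doubling measure $\mu=\mathcal L^1\otimes\nu$.
The space $X_2$ is isometric to a subset of $\R^2$. For a profile $\eta$ and $a\ge0$, put
\[
\eta_a(z):=\eta\big((|z|^\vartheta+a^\vartheta)^{1/\vartheta}\big),\qquad
v_0(a):=\int_\R\eta_a(z)\,dz,\qquad v_p(a):=\int_\R|z|^p\eta_a(z)\,dz .
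\]
The functions $v_0,v_p$ are continuous, and they are $O(1/a)$ as $a\to\infty$.

\begin{lemma}\label{lem:two}
Let $1<p<\infty$. If $I^\eta_{p,r}$ has a $\Gamma$-limit on $X_\vartheta$ as $r\to0$, then
\[
v_p(a)v_0(0)=v_p(0)v_0(a)\quad\text{for all }a>0 .
\]
\end{lemma}

\begin{proof}
Fix $a>0$, let $r_j:=\delta_j/a$, and let $f(x):=x_1$. We show that the $\Gamma$-limit at $f$ along $r_j$ equals
\[
\Lambda(a):=\frac{v_p(0)+v_p(a)}{v_0(0)+v_0(a)} .
\]
Then $\Lambda$ is constant, equal to its limit $v_p(0)/v_0(0)$ at infinity, which proves the lemma.

As seen from $y_2\in\mathcal C$, there is a part of $\mathcal C$ of measure $2^{-j}$ at distance $o(r_j)$, and a part of measure $2^{-j}$ at distance
$(a+o(1))r_j$. The rest is at distance at least $\delta_{j-1}/2$. Its contribution to the integrals below is negligible, since $2^jr_j/\delta_{j-1}\to0$.
Hence $2^jV_{r_j}(y)/r_j$ is bounded away from zero, is at most $v_0(0)+v_0(a)+o(1)$ uniformly in $y$, and converges to $v_0(0)+v_0(a)$ for $0<y_1<1$.
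The numerator of $I^\eta_{p,r_j}(f)$ is treated in the same way, and dominated convergence gives $I^\eta_{p,r_j}(f)\to\Lambda(a)$.

Now let $f_j\to f$ in $L^p(\mu)$ and fix $\delta>0$. In $I^\eta_{p,r_j}(f_j)$, keep only the points with $\delta<y_1<1-\delta$ and
$x_1=y_1+r_jz$, $|z|<\delta/r_j$. Use the upper bound for $V_{r_j}$, pair $z$ with $-z$, and apply the inequality $(|A|^p+|B|^p)/2\ge|(A-B)/2|^p$.
This eliminates the value $f_j(y)$ and replaces the difference quotient by
\[
q_j^z(y_1,x_2):=\frac{f_j(y_1+r_jz,x_2)-f_j(y_1-r_jz,x_2)}{2r_j}.
\]
We can now integrate in $y_2$. By Fatou's lemma,
\[
\liminf_{j\to\infty}I^\eta_{p,r_j}(f_j)\ge\int_\R\frac{\eta_0(z)+\eta_a(z)}{v_0(0)+v_0(a)}
\left(\liminf_{j\to\infty}\int_{\mathcal C}\int_\delta^{1-\delta}|q_j^z|^p\,dy_1\,d\nu\right)dz .
\]
For $\phi\in C_c^\infty(\delta,1-\delta)$ we have $\iint\phi(y_1)q_j^z\,dy_1\,d\nu\to z\int\phi$. So the inner lower limit is at least $(1-2\delta)|z|^p$.
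Letting $\delta\to0$, we get the lower bound $\Lambda(a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:only}]
If $\eta$ is a Gaussian, apply Theorem \ref{thm:single} after rescaling $r$.

Conversely, apply Lemma \ref{lem:two} to $X_2$. The resulting identity is an integrated Cauchy functional equation (compare \cite{LR}), which we solve directly.
Let $F(x):=\eta(\sqrt x)$, and consider the Weyl integrals
\[
\mathcal W^\tau F(x):=\frac1{\Gamma(\tau)}\int_0^\infty F(x+w)w^{\tau-1}\,dw,\qquad\tau>0.
\]
They are finite, and $\mathcal W^\tau\mathcal W^{\tau'}=\mathcal W^{\tau+\tau'}$. Up to positive constants, $v_0(\sqrt x)$ equals $H(x):=\mathcal W^{1/2}F(x)$,
and $v_p(\sqrt x)$ equals $\mathcal W^{p/2}H(x)$. Thus $\mathcal W^{p/2}H=cH$ for some $c>0$, and $H=c^{-k}\mathcal W^{kp/2}H$ for all $k\in\N$.
Since $(\mathcal W^{\tau+1}H)'=-\mathcal W^\tau H\le0$, the function $H$ is completely monotone on $(0,\infty)$, and it vanishes at infinity.
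By Bernstein's theorem, $H(x)=\int_{(0,\infty)}e^{-\lambda x}\,d\omega(\lambda)$ for a nonzero positive measure $\omega$. Then
\[
\mathcal W^{p/2}H(x)=\int\lambda^{-p/2}e^{-\lambda x}\,d\omega(\lambda).
\]
By uniqueness for the Laplace transform, $\omega$ is concentrated at $\lambda=c^{-2/p}$. Hence $\mathcal W^1F=\mathcal W^{1/2}H$ is a multiple of $e^{-\lambda x}$.
Differentiating, and using that $F$ is monotone and continuous at $0$, we find that $F$ is such a multiple too.
\end{proof}

\begin{example}\label{ex:Heis}
The space $X_4$ is isometric to a subset of a vertical plane in the Heisenberg group with the Kor\'anyi distance. Let $\eta(t)=e^{-t^2/2}$.
For $a>0$, the ratio
\[
\eta_a(z)/\eta_0(z)=e^{(z^2-\sqrt{z^4+a^4})/2}
\]
is strictly increasing in $|z|$, and so $v_p(a)/v_0(a)>v_p(0)/v_0(0)$. By Lemma \ref{lem:two}, $I_{p,r}$ has no $\Gamma$-limit on $X_4$, for any $1<p<\infty$.
\end{example}

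\begin{example}\label{ex:exceptional}
Fix $1<p<\infty$. We construct a weight $w$ on $X=[-1,1]$ for which $I_{p,r}$ does not $\Gamma$-converge to any positive multiple of $E_p$.
For a rapidly increasing sequence $R_j\ge1$, let
\[
x_j:=2^{-j},\qquad r_j:=R_j^{1/2}e^{-3R_j^2/(2(p-1))},\qquad T_j:=[x_j-R_jr_j,\,x_j+R_jr_j].
\]
We require that the doubled intervals $2T_j\subset X$ are disjoint, that $\sum_{i>j}|T_i|\le r_j/2$, and that $\sum_jR_j^{-1/2}<\infty$. Define
\[
w(x_j+r_jz):=e^{-3R_j^2/2+R_j|z|}\quad\text{for }|z|\le R_j,
\]
let $w:=1$ elsewhere, and let $d\mu=w\,dx$. Since $\int_{T_j}w^{-1/(p-1)}dx\le2(p-1)R_j^{-1/2}$, the function $w^{-1/(p-1)}$ is integrable.
By H\"older's inequality, the segment $X$ has positive $p$-modulus, and so all functions in $N^{1,p}(X)$ are continuous.
Thus $E_p(f)=\infty$ for $f:=\chi_{(0,1]}$.

Let $f_j:=\chi_{(x_j,1]}$, so that $f_j\to f$ in $L^p(\mu)$. Write $R=R_j$ and $r=r_j$. For $y\in X$ with $|y-x_j|=\zeta r$, let $P(y)$ be the
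$\nu_y^r$-measure of the side of $x_j$ opposite to $y$. Treating the ranges $z\le R$ and $z>R$ separately and completing the square, we get
\[
\frac{V_r(y)P(y)}r\le
\begin{cases}
Ce^{-(R+\zeta)^2/2}&\text{if }\zeta\le R,\\
Ce^{-3R^2/2-\zeta^2/2}&\text{if }\zeta>R.
\end{cases}
\]
If $\zeta\le R$, the points with $R\le|z|\le R+1/R$ on the same side as $y$ give $V_r(y)\ge crR^{-1}e^{-(R-\zeta)^2/2}$, and hence
$w(y)P(y)\le CRe^{-3R^2/2-R\zeta}$. If $\zeta>R$, then $V_r(y)\ge\tau_jr$, where $0<\tau_j\le1$ depends only on $R_1,\dots,R_{j-1}$. Therefore
\[
I_{p,r_j}(f_j)=r^{-p}\int_XwP\,dy\le C\tau_j^{-1}r^{1-p}e^{-3R^2/2}=C\tau_j^{-1}R_j^{(1-p)/2}.
\]
This tends to zero if $R_j$ increases fast enough.
\end{example}

\begin{example}\label{ex:one}
Let $\varphi$ be the density of $\g$, and let $T(z):=\g((|z|,\infty))$. For $a>0$ and $\eps\ge0$, put $w_\eps:=1+\eps\chi_{[a,a+1]}$ and
\[
\Theta(\eps):=\iint_{\{xy<0\}}\frac{\varphi(x-y)w_\eps(x)w_\eps(y)}{(\varphi*w_\eps)(y)}\,dx\,dy .
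\]
Then $\Theta(0)=c_1$ and $\Theta'(0)=\int_a^{a+1}(2T-\varphi*T)\,dz$. For $z>0$ we have $T(z)\le e^{-z^2/2}$. On the other hand, integrating over
$[z/2,z/2+1]$ gives $(\varphi*T)(z)\ge ce^{-z^2/4-z}$ for $z\ge2$. So we can fix a large $a$ and a small $\eps<1$ with $\Theta(\eps)<c_1$.

Equip $X=[-1,1]$ with the weight equal to $1+\eps$ on $\bigcup_j[a\delta_j,(a+1)\delta_j]$ and to $1$ elsewhere. The resulting measure is doubling and
supports a $(1,1)$-Poincar\'e inequality. For $f=\chi_{(0,1]}$, rescaling by $\delta_j$ and using dominated convergence, we obtain
\[
\lim_{j\to\infty}I_{1,\delta_j}(f)=\Theta(\eps)<c_1\le c_1\Vert Df\Vert(X).
\]
Thus Theorem \ref{thm:BV} fails with $\eps(r)=0$.
\end{example}

\end{document}
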